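\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teor]{Remark}
\newtheorem{ejem}[teor]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Loc}{Loc}
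\DeclareMathOperator{\per}{per}

\begin{document}

\title{Optimal embeddings and a derived equivalence\\ for generalized Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be an $n$-Koszul algebra, $n>2$, with Yoneda algebra $E$. Mart\'inez Villa and Saor\'in embedded a certain category of graded $E$-modules in the category of complexes of graded $\Lambda$-modules. We extend their embedding to all modules generated in even degrees and determine its image. Up to homotopy, we extend it to all modules whose odd part is annihilated by $E_1$. Examples show that both ranges are sharp. We also construct an ordinary graded algebra $\Gamma$ whose unbounded graded derived category is equivalent to the homotopy category of almost injective $\Lambda$-modules. This gives an equivalence of Beilinson--Ginzburg--Soergel type for every $n$-Koszul algebra.
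\end{abstract}

\section{Introduction}

A Koszul algebra $\Lambda$ and its Yoneda algebra $E$ are related at two levels. At the abelian level, graded $E$-modules are the same as linear complexes of almost injective graded $\Lambda$-modules (see \cite{MVS1}). At the triangulated level, suitably bounded derived categories of graded modules over the two algebras are equivalent (see \cite{BGS}). For the $n$-Koszul algebras of Berger \cite{B}, with $n>2$, one recovers a derived equivalence by endowing $E$ with its $A_\infty$-structure (cf. \cite{K1}, \cite{LPWZ}). It is less clear how much remains true for ordinary algebras and modules.

Mart\'inez Villa and Saor\'in \cite{MVS} constructed a fully faithful functor $F_0:\cL_E\longrightarrow C(Gr_\Lambda)$. The objects of $\cL_E$ are the graded $E$-modules which are generated in even degrees and satisfy a condition on the kernels of their multiplication maps. That condition is restrictive: a module concentrated in even degrees satisfies it only if it is semisimple. The image of $F_0$ is described in terms of liftability to $n$-complexes, and \cite[4.8]{MVS} asks which $n$-coKoszul modules have a liftable minimal injective resolution. The introduction of that paper also raises the problem of finding equivalences between large subcategories of the derived categories of $E$ and $\Lambda$.

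Here we determine how far $F_0$ can be extended, and we solve both problems. Consider the full subcategories
$$\cL_E\subseteq\cM_E\subseteq\cN_E\subseteq Gr_E,$$
where $\cM_E$ consists of all the modules generated in even degrees, and $\cN_E$ of all the modules $X$ with $X_{odd}E_1=0$. We extend $F_0$ to an equivalence between $\cM_E$ and an explicit full subcategory of $C(Gr_\Lambda)$, whose definition involves no liftability condition. We extend it further to a fully faithful functor from $\cN_E$ to the homotopy category (Corollary \ref{yoneda}). It follows that the resolution of every $n$-coKoszul module is liftable (Corollary \ref{question}). Like $F_0$, the two embeddings have versions for any algebra with relations of degree $\geq n$ (Theorems \ref{F} and \ref{G}).

On the derived side, we attach to $\Lambda$ a positively graded algebra $\Gamma$, built from the extensions between the modules $\Lambda/\Lambda_{\geq a}$ with $a<n$. Its whole graded derived category is equivalent to the homotopy category of almost injective $\Lambda$-modules, and equivalences in the style of \cite{BGS} follow (Theorem \ref{derived}). For $E$ itself, with its internal grading, we get an equivalence after omitting a single residue class of degrees modulo $n$ (Theorem \ref{derivedE}). In Section 5 we prove that these results are sharp for every $n>2$. In general no module can be added to $\cN_E$, no larger category closed under quotients can replace $\cM_E$, and the omitted residue class cannot be restored.

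Our method is to let the odd terms of a complex be cogenerated in more than one degree. The pattern of degrees that we use is that of the generalized $d$-Koszul modules of Bian, Ye and Zhang \cite{BYZ}, who also observed that it excludes nonzero homotopies. The idea of replacing the simple modules by a self-orthogonal family comes from the theory of $T$-Koszul algebras of Green, Reiten and Solberg \cite{GRS} and Madsen \cite{M}. The passage from such a family to a derived equivalence rests on theorems of Keller and Krause, recalled in Section 4.

We now fix the terminology. Throughout, $K$ is a field, $n\geq 3$, $Q$ is a finite quiver and $\Lambda=KQ/I$ has {\bf relations of degree} $\geq n$. This means that $I$ is a homogeneous ideal with $I_i=0$ for $i<n$. We put $S=KQ_0$, $V^i=KQ_i$ and $W^i=KQ_i^{op}$, and all tensor products are over $S$. Orthogonals refer to the pairing between $W^i$ and $V^i$ for which the paths $q^o$ and $q$ form dual bases. Thus $I_i^\perp=W^i$ for $i<n$, and $I_{i+j}^\perp\subseteq I_i^\perp I_j^\perp$. Modules are right modules, $Gr_\Lambda$ is the category of graded ones, and $M[s]_j=M_{s+j}$. We write $C(-)$, $\KK(-)$ and $D(-)$ for the category of unbounded cochain complexes, the homotopy category and the derived category, and $\Sigma$ for the suspension.

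For an $S$-module $Y$, put $\II_s(Y)=\mathcal{H}om_S(\Lambda,Y)[s]$. Its component of degree $-s-i$ is $\Hom_S(\Lambda_i,Y)$, and its socle is $Y$, placed in degree $-s$. The {\bf almost injective} modules are the direct sums of such modules. Their homotopy category is denoted by $\KK_\Lambda$.

Let $\delta(2k)=kn$, $\delta(2k+1)=kn+1$ and $\cU=\delta(\Z)$. Put $\Lambda^!=KQ^{op}/\langle I_n^\perp\rangle$, and let $A=\bigoplus_{j\in\cU}\Lambda^!_j$. The product of $A$ is that of $\Lambda^!$ when the resulting degree lies in $\cU$, and is zero otherwise. The algebra $\Lambda$ is {\bf $n$-Koszul} if $\Tor_j^\Lambda(S,S)$ is concentrated in degree $\delta(j)$ for all $j\geq0$. In that case $E=\Ext^*_\Lambda(S,S)$ is isomorphic to $A$, with $E_j$ corresponding to $A_{\delta(j)}$ (see \cite[Theorem 9.1]{GMMZ} and \cite[Proposition 3.1]{BM}). So $A$ is then $E$ with its internal grading. The parameter $m$ of \cite{MVS} only shifts the gradings, and we take $m=0$.

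\section{Graded modules and complexes up to homotopy}

No Koszul hypothesis is made in this section. We begin with a notation for morphisms of almost injective modules. An $S$-linear map $\varphi:Y\otimes W^a\longrightarrow Y'$ will be called a {\bf symbol of length} $a$. We also write $\varphi$ for $\varphi\otimes1:Y\otimes W^{a+b}\longrightarrow Y'\otimes W^b$. In this way symbols can be composed, and their lengths add. We write $\varphi\equiv\psi$ if two symbols of length $a$ agree on $Y\otimes I_a^\perp$. When $a<n$ this means $\varphi=\psi$.

\begin{lema}\label{symbols}
There is no nonzero morphism $\II_s(Y)\longrightarrow\II_{s+a}(Y')$ if $a<0$. If $a\geq0$, such morphisms correspond bijectively to the symbols of length $a$ modulo $\equiv$. The correspondence preserves composition.
\end{lema}

\begin{proof}
The assignment $f\mapsto\sum_{q\in Q_i}f(q)\otimes q^o$ identifies $\Hom_S(\Lambda_i,Y)$ with $Y\otimes I_i^\perp$. An arrow $\alpha$ then acts by deleting the last letter of the paths that end in $\alpha^o$ and killing the others. So a symbol $\varphi$ defines a morphism, given in each degree by the restriction of $\varphi\otimes1$. By adjunction, the morphisms $M\longrightarrow\II_r(Y')$ correspond bijectively to their components $M_{-r}\longrightarrow Y'$. Since $S$ is semisimple, every $S$-linear map on $Y\otimes I_a^\perp$ extends to a symbol.
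\end{proof}

We use the same letter for a symbol and its morphism. Let $\cN$ be the category of graded $A$-modules supported in $\cU$. An object $X$ of $\cN$ has multiplication maps
$$u:X_{kn}\otimes W\longrightarrow X_{kn+1},\qquad v:X_s\otimes W^n\longrightarrow X_{s+n}\quad(s\in\cU),$$
which satisfy
\begin{equation}\label{rel}
uv=vu,\qquad v\equiv0,\qquad vv(X_s\otimes W^aI_n^\perp W^{n-a})=0\quad(0\leq a\leq n).
\end{equation}

Conversely, such data define an object of $\cN$. A path of length $ln$ acts by $v^l$, and a path of length $ln+1$ acts by $uv^l=v^lu$ on $X_{kn}$ and by zero on $X_{kn+1}$. In a path of length $ln$, any $n$ consecutive letters lie in at most two adjacent blocks of length $n$. In a path of length $ln+1$, they avoid the first or the last letter. Hence $\langle I_n^\perp\rangle$ acts as zero. The morphisms of $\cN$ are the families of $S$-linear maps commuting with $u$ and $v$.

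Let $\cM\subseteq\cN$ consist of the modules generated in degrees belonging to $n\Z$, that is, those for which all the maps $u$ are onto. Let $\cL\subseteq\cM$ consist of those which also satisfy $v(\Ker u\otimes W^{n-1})=0$. For $X\in\cL$ there are unique symbols $\xi:X_{kn+1}\otimes W^{n-1}\longrightarrow X_{(k+1)n}$ with $\xi u=v$. The functor $F_0$ of \cite[Theorem 4.3 and Remark 4.4]{MVS} takes $X$ to the complex
$$\cdots\longrightarrow\II_{kn}(X_{kn})\stackrel{u}{\longrightarrow}\II_{kn+1}(X_{kn+1})\stackrel{\xi}{\longrightarrow}\II_{(k+1)n}(X_{(k+1)n})\longrightarrow\cdots,$$
where $\II_{kn}(X_{kn})$ is in cohomological degree $2k$.

For an arbitrary $X\in\cN$ there may be no such $\xi$. We shall instead factor $v$ through two auxiliary modules, attached to the index
$$t_k=kn+n-1.$$
The first is
$$N_k=\frac{X_{kn+1}\otimes W^{n-2}}{v(X_{(k-1)n+1}\otimes W^{n-2}I_n^\perp)},$$
with projection $\sigma:X_{kn+1}\otimes W^{n-2}\longrightarrow N_k$. The second is
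$$M_k=\frac{X_{kn}\otimes W^{n-1}}{\{w:\ \sigma u(w)=0\text{ and }v(w\otimes W)=0\}},$$
with projection $\pi:X_{kn}\otimes W^{n-1}\longrightarrow M_k$.

\begin{lema}\label{identities}
There are unique symbols $\rho:M_k\longrightarrow N_k$, $\eps:M_k\otimes W\longrightarrow X_{(k+1)n}$ and $\tau:N_k\otimes W^2\longrightarrow X_{(k+1)n+1}$ such that
$$\rho\pi=\sigma u,\qquad\eps\pi=v,\qquad\tau\sigma=v.$$
They satisfy $u\eps=\tau\rho$, and each of $\eps\pi$, $\tau\sigma$, $\sigma\tau$, $\pi\eps$ is $\equiv0$.
\end{lema}

\begin{proof}
The maps $\rho$ and $\eps$ exist by the definition of $M_k$, and $\tau$ exists by (\ref{rel}) with $a=n-2$. We have $u\eps\pi=uv=vu=\tau\rho\pi$, whence $u\eps=\tau\rho$. The relations $\eps\pi\equiv0$ and $\tau\sigma\equiv0$ say that $v\equiv0$. The relation $\sigma\tau\equiv0$ holds because $\sigma\tau\sigma=\sigma v$ vanishes on $X_{(k-1)n+1}\otimes W^{n-2}I_n^\perp$.

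Finally, let $w\in X_{(k-1)n}\otimes W^{n-1}I_n^\perp$. Then $\sigma uv(w)=\sigma vu(w)=0$ by the definition of $N_k$, and $vv(w\otimes W)=0$ by (\ref{rel}). Thus
\begin{equation}\label{piv}
\pi v(X_{(k-1)n}\otimes W^{n-1}I_n^\perp)=0.
\end{equation}
Since $\pi v=\pi\eps\pi$, this gives $\pi\eps\equiv0$.
\end{proof}

We define $F(X)$ by
$$F(X)^{2k}=\II_{kn}(X_{kn})\oplus\II_{kn-1}(N_{k-1}),\qquad
F(X)^{2k+1}=\II_{t_k}(M_k)\oplus\II_{kn+1}(X_{kn+1}),$$
$$d^{2k}=\begin{pmatrix}\pi&0\\ u&-\tau\end{pmatrix},\qquad
d^{2k+1}=\begin{pmatrix}\eps&0\\ \rho&-\sigma\end{pmatrix}.$$
The lemma gives $d^2=0$. A morphism of $\cN$ induces maps on the $M_k$ and the $N_k$, and hence a chain map with diagonal matrices. So $F$ is a functor.

\begin{teor}\label{F}
If $\Lambda$ has relations of degree $\geq n$, then $F:\cN\longrightarrow\KK(Gr_\Lambda)$ is fully faithful.
\end{teor}

\begin{proof}
Let $\phi:F(X)\longrightarrow F(X')$ be a chain map. As $t_k>kn+1$, Lemma \ref{symbols} shows that
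$$\phi^{2k}=\begin{pmatrix}f_{kn}&h\\0&\nu\end{pmatrix},\qquad
\phi^{2k+1}=\begin{pmatrix}\mu&g\\0&f_{kn+1}\end{pmatrix}.$$
Here the diagonal entries have length $0$, while $h:N_{k-1}\otimes W\longrightarrow X'_{kn}$ and $g:X_{kn+1}\otimes W^{n-2}\longrightarrow M'_k$.

By the same lemma, the only possible nonzero entries of a homotopy are symbols $\gamma:N_k\longrightarrow M'_k$ of length $0$. The corresponding null-homotopic map is
\begin{equation}\label{null}
\begin{pmatrix}\gamma\rho&-\gamma\sigma\\0&0\end{pmatrix}\text{ in degree }2k+1,\qquad
\begin{pmatrix}0&\eps\gamma\\0&\rho\gamma\end{pmatrix}\text{ in degree }2k+2.
\end{equation}
So the family $f=(f_s)_{s\in\cU}$ depends only on the homotopy class of $\phi$. This proves that $F$ is faithful.

The upper right entries of the equations $\phi d=d\phi$ give $g\tau\equiv-\pi h$ and $h\sigma=-\eps g$. The second relation is an equality because it has length $n-1$. For $w\in X_{(k-1)n+1}\otimes W^{n-2}I_n^\perp$ we have $\sigma(w)\in N_{k-1}\otimes I_n^\perp$ and $g(w)\in M'_{k-1}\otimes I_n^\perp$. Hence
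$$gv(w)=g\tau\sigma(w)=-\pi h\sigma(w)=\pi\eps g(w)=0.$$
Therefore $g=\gamma\sigma$ for some $\gamma:N_k\longrightarrow M'_k$. After adding (\ref{null}) to $\phi$, we may assume that $g=0$ for all $k$. Then $h\sigma=0$, so $h=0$ too.

The equations $\phi d=d\phi$ now include
$$fu=uf,\qquad\mu\pi=\pi f,\qquad f\eps=\eps\mu,\qquad\nu\sigma=\sigma f,\qquad f\tau=\tau\nu,$$
all of length less than $n$. The second and third give $fv=vf$ on $X_{kn}\otimes W^n$, and the last two give the same on $X_{kn+1}\otimes W^n$. Thus $f$ is a morphism of $\cN$. Moreover $\mu$ and $\nu$ are the maps induced by $f$, so $\phi=F(f)$.
\end{proof}

\section{Removing the homotopies}

When $X$ lies in $\cM$, the complex $F(X)$ has a natural subcomplex on which the homotopies disappear.

\begin{lema}\label{kerrho}
If $X\in\cM$, then $\rho:M_k\longrightarrow N_k$ is onto and $\Ker\rho=\pi(\Ker u\otimes W^{n-2})$. In particular, $X\in\cL$ if and only if all the maps $\rho$ are bijective.
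\end{lema}

\begin{proof}
Surjectivity and the inclusion $\supseteq$ follow from $\rho\pi=\sigma u$. Suppose that $\sigma u(w)=0$. Since $u$ is onto, there is $w'\in X_{(k-1)n}\otimes W^{n-1}I_n^\perp$ with $u(w)=vu(w')=uv(w')$. Then $w-v(w')\in\Ker u\otimes W^{n-2}$, and $\pi(w)=\pi(w-v(w'))$ by (\ref{piv}). The last assertion follows from the definition of $M_k$.
\end{proof}

For $X\in\cM$, let $G(X)$ be the subcomplex of $F(X)$ given by
$$G(X)^{2k}=\II_{kn}(X_{kn}),\qquad
G(X)^{2k+1}=\Ker\big((\rho,-\sigma):F(X)^{2k+1}\longrightarrow\II_{t_k}(N_k)\big).$$
Let $\cZ$ be the full subcategory of $C(Gr_\Lambda)$ formed by the complexes $J$ of almost injective modules which satisfy, for all $k\in\Z$:
\begin{enumerate}
\item[(a)] $\Soc J^{2k}$ is concentrated in degree $-kn$, and $\Soc J^{2k+1}$ in the degrees $-kn-1$ and $-t_k$;
\item[(b)] $\Soc J^{2k+1}\subseteq\Ima d^{2k}$;
\item[(c)] $\Hom_{Gr_\Lambda}(\II_{t_k}(S),\Ker d^{2k+1})=0$.
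\end{enumerate}
To show that $\cZ$ is the image of $G$ we need the following consequence of the extra condition of Berger \cite{B}. We include the proof.

\begin{lema}\label{extra}
If $\Lambda$ is $n$-Koszul and $0\leq a\leq n$, then
$$W^aI_n^\perp W^{n-a}\subseteq I_n^\perp W^n+WI_{2n-2}^\perp W+W^nI_n^\perp.$$
\end{lema}

\begin{proof}
Put $R=I_n$. The minimal projective resolution of $S$ begins with $R\otimes\Lambda\longrightarrow V\otimes\Lambda\longrightarrow\Lambda$, and the kernel of the first map is generated in degree $n+1$. For $1\leq j<n$, the component of degree $n+j$ of that kernel is $RV^j\cap VI_{n+j-1}$. Hence
\begin{equation}\label{ec}
RV^j\cap VI_{n+j-1}=(RV\cap VR)V^{j-1}\subseteq VRV^{j-1}.
\end{equation}
Let $x\in RV^n\cap VI_{2n-2}V\cap V^nR$. By (\ref{ec}) with $j=n-1$, we have $x\in VRV^{n-1}$. Suppose that $x\in V^bRV^{n-b}$, where $1\leq b<n$. Since also $x\in V^nR\subseteq V^{b+1}I_{2n-b-1}$, (\ref{ec}) with $j=n-b$ gives $x\in V^{b+1}RV^{n-b-1}$. So $x$ belongs to $V^bRV^{n-b}$ for all $0\leq b\leq n$. Now take orthogonals.
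\end{proof}

\begin{teor}\label{G}
Let $\Lambda$ have relations of degree $\geq n$. The following assertions hold:
\begin{enumerate}
\item The functor $G:\cM\longrightarrow C(Gr_\Lambda)$ is fully faithful and takes values in $\cZ$. The inclusion $G(X)\longrightarrow F(X)$ is a homotopy equivalence.
\item The restriction of $G$ to $\cL$ is naturally isomorphic to $F_0$.
\item If $\Lambda$ is $n$-Koszul, then $G:\cM\longrightarrow\cZ$ is an equivalence.
\end{enumerate}
\end{teor}

\begin{proof}
1) By Lemma \ref{kerrho}, $\rho$ is a split epimorphism. So $G(X)\longrightarrow F(X)$ splits in each cohomological degree, and
$$G(X)^{2k+1}\cong\II_{t_k}(\Ker\rho)\oplus\II_{kn+1}(X_{kn+1}).$$
The quotient $F(X)/G(X)$ is the direct sum of the contractible complexes $\II_{t_k}(N_k)\stackrel{1}{\longrightarrow}\II_{t_k}(N_k)$. Hence the inclusion is a homotopy equivalence. Condition (a) holds, and by Lemma \ref{symbols} there are no nonzero homotopies between complexes satisfying (a). Theorem \ref{F} now shows that $G$ is fully faithful.

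The socle of $G(X)^{2k+1}$ is $\Ker\rho\oplus X_{kn+1}$, so (b) follows from Lemma \ref{kerrho} and the surjectivity of $u$. A morphism $\II_{t_k}(S)\longrightarrow G(X)^{2k+1}$ is given by an element $y\in\Ker\rho$. It is killed by $d$ exactly when $\eps(y\otimes W)=0$, and then $y=0$ by the definition of $M_k$. This proves (c).

2) If $X\in\cL$, then $\rho$ is bijective, and so is the projection $G(X)^{2k+1}\longrightarrow\II_{kn+1}(X_{kn+1})$. Under this identification the differentials are $u$ and $\eps\rho^{-1}\sigma$. The latter is $\xi$, because $\eps\rho^{-1}\sigma u=\eps\pi=v$.

3) Let $J\in\cZ$. By (a) we can write
$$J^{2k}=\II_{kn}(X_{kn}),\qquad J^{2k+1}=\II_{t_k}(Y_k)\oplus\II_{kn+1}(X_{kn+1}),$$
$$d^{2k}=\begin{pmatrix}\alpha\\u\end{pmatrix},\qquad d^{2k+1}=(\beta,\xi),$$
for certain $S$-modules $X_s$, $Y_k$ and symbols $\alpha,u,\beta,\xi$ of lengths $n-1,1,1,n-1$. Condition (b) says that $u$ is onto and that $\alpha(\Ker u\otimes W^{n-2})=Y_k$. Condition (c) says that $\beta(y\otimes W)=0$ implies $y=0$. Define
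$$v=\beta\alpha+\xi u\ \text{ on }X_{kn}\otimes W^n,\qquad v=u\xi\ \text{ on }X_{kn+1}\otimes W^n.$$
The equation $d^2=0$ means that $v\equiv0$ in both cases, and that $\alpha\beta\equiv0$, $\alpha\xi\equiv0$ and $u\beta=0$. In particular $uv=u\xi u=vu$.

We check the last relation of (\ref{rel}). On $X_{kn}\otimes W^{2n}$ we have
$$vv=\beta(\alpha\beta)\alpha+\beta(\alpha\xi)u+\xi(u\xi)u.$$
The three summands vanish on $X_{kn}\otimes W^{n-1}I_n^\perp W$, on $X_{kn}\otimes WI_{2n-2}^\perp W$ and on $X_{kn}\otimes WI_n^\perp W^{n-1}$, respectively. The second of these spaces is contained in the other two, so $vv$ vanishes on it. As $v\equiv0$, the map $vv$ also vanishes on $X_{kn}\otimes(I_n^\perp W^n+W^nI_n^\perp)$. Lemma \ref{extra} then gives the relation for $s=kn$.

For $s=kn+1$ and $a<n$, use the surjectivity of $u$ and the equality $vvu=uvv$, whose right-hand side vanishes on $X_{kn}\otimes W^{a+1}I_n^\perp W^{n-a}$ by the case just proved. For $a=n$, use $v\equiv0$. Thus $X$ is an object of $\cM$.

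It remains to show that $J\cong G(X)$. By (b), the map
$$\theta=\begin{pmatrix}\alpha\\u\end{pmatrix}:X_{kn}\otimes W^{n-1}\longrightarrow Y_k\oplus(X_{kn+1}\otimes W^{n-2})$$
is onto. Its kernel lies in $\Ker\pi$, because $v=\beta\alpha+\xi u$. Hence $\pi=\lambda_1\alpha+\lambda_2u$ for some maps $\lambda_1:Y_k\longrightarrow M_k$ and $\lambda_2:X_{kn+1}\otimes W^{n-2}\longrightarrow M_k$. Cancelling $\theta$ in the equalities $\rho\pi=\sigma u$ and $\eps\pi=\beta\alpha+\xi u$, we get
$$\rho\lambda_1=0,\qquad\rho\lambda_2=\sigma,\qquad\eps\lambda_1=\beta,\qquad\eps\lambda_2=\xi.$$
So the identities in even degrees and the matrices $\left(\begin{smallmatrix}\lambda_1&\lambda_2\\0&1\end{smallmatrix}\right)$ in odd degrees form a chain map $J\longrightarrow G(X)$. The map $\lambda_1:Y_k\longrightarrow\Ker\rho$ is surjective by Lemma \ref{kerrho}, and it is injective by (c). Therefore the chain map is an isomorphism.
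\end{proof}

\begin{cor}\label{yoneda}
Let $\Lambda$ be an $n$-Koszul algebra with Yoneda algebra $E$. The embedding $F_0:\cL_E\longrightarrow C(Gr_\Lambda)$ of \cite[Corollary 4.6]{MVS} extends to:
\begin{enumerate}
\item an equivalence between the category $\cM_E$ of all graded $E$-modules generated in even degrees and the full subcategory $\cZ$ of $C(Gr_\Lambda)$;
\item a fully faithful functor from the category $\cN_E$ of all graded $E$-modules $X$ with $X_{odd}E_1=0$ to $\KK(Gr_\Lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $E_{odd}=E_1E_{ev}$, the modules of $\cN_E$ satisfy $X_{odd}E_{odd}=0$. Moving $X_j$ to degree $\delta(j)$ therefore identifies $\cN_E$ with $\cN$. It also identifies $\cM_E$ with $\cM$ and $\cL_E$ with $\cL$. Apply Theorems \ref{F} and \ref{G}.
\end{proof}

A locally finite graded $\Lambda$-module is {\bf $n$-coKoszul} if the $j$-th term of its minimal injective resolution has the form $\II_{\delta(j)}(Y)$, for every $j\geq0$. A complex is {\bf liftable} if it arises from an $n$-complex with $s$-th term of the form $\II_s(Y)$ by keeping the terms with $s\in\cU$ and composing the maps in between. We can now answer the question in \cite[4.8]{MVS}.

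\begin{cor}\label{question}
Over an $n$-Koszul algebra, the minimal injective resolution of every $n$-coKoszul module is liftable.
\end{cor}

\begin{proof}
Such a resolution $J$ satisfies (a) with $Y_k=0$, so (c) is automatic. It satisfies (b) by minimality. Thus $J\cong G(X)$, where $\Ker\rho\cong Y_k=0$. By Lemma \ref{kerrho} we have $X\in\cL$, so $J\cong F_0(X)$. All the complexes $F_0(X)$ are liftable by \cite[Theorem 4.3]{MVS}.
\end{proof}

\begin{ejem}\label{example}
Let $\Lambda=K[x]/(x^n)$. Then $E=K[y,z]/(y^2)$, with $y$ of degree $1$ and $z$ of degree $2$. Write $\II_s$ for the uniserial module $\II_s(K)$. The module $E/yE$ lies in $\cM_E$ but not in $\cL_E$, and
$$G(E/yE)=(\II_0\longrightarrow\II_{n-1}\longrightarrow\II_n\longrightarrow\II_{2n-1}\longrightarrow\cdots)$$
resolves a uniserial module of length $n-1$. The module $yE$ lies in $\cN_E$ but not in $\cM_E$, and
$$F(yE)=(\II_1\longrightarrow\II_{n-1}\longrightarrow\II_{n+1}\longrightarrow\II_{2n-1}\longrightarrow\cdots),$$
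which starts in cohomological degree $1$, resolves one of length $n-2$.
\end{ejem}

\section{From complexes to derived categories}

In this section $\Lambda$ is $n$-Koszul. We write $\Loc(\cP)$ for the localizing subcategory generated by a set of objects $\cP$, and $\mathbf{i}M$ for the minimal injective resolution of a finite dimensional graded module $M$. We shall use two known results.

The first is due to Keller \cite[Theorem 3.8]{K2}. Let $\cP$ be a small full subcategory of compact objects in an algebraic triangulated category with coproducts. Suppose that $\Hom(P,\Sigma^jP')=0$ for all $P,P'\in\cP$ and $j\neq0$. Then there is a triangle equivalence
\begin{equation}\label{keller}
\Phi:\Loc(\cP)\stackrel{\cong}{\longrightarrow}D(Mod_\cP),\qquad H^j(\Phi Y)(P)=\Hom(P,\Sigma^jY).
\end{equation}
(The dg category of the cited theorem has its cohomology in degree $0$, so it is quasi-equivalent to $\cP$.)

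The second is due to Krause \cite[Lemmas 2.1 and 2.2]{Kr}. The homotopy category of injectives of a locally noetherian Grothendieck category is compactly generated by the injective resolutions of the noetherian objects $M$. Moreover $\Hom(\mathbf{i}M,Y)=\Hom(M,Y)$ for each complex of injectives $Y$, with morphisms taken up to homotopy.

We apply this to the category of graded $\Lambda$-modules which are unions of their finite dimensional submodules. Its injective objects are the direct sums of injective hulls of simple modules, that is, the almost injective modules. So $\KK_\Lambda$ is compactly generated by the objects $\mathbf{i}S[s]$, $s\in\Z$. The terms of $\mathbf{i}M$ are bounded above and locally finite. They are therefore the products of their indecomposable summands, and are also injective in $Gr_\Lambda$.

The next lemma can also be deduced from \cite[Theorem 2.6]{BYZ} and \cite[Lemma 3.2]{GMMZ}.

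\begin{lema}\label{trunc}
Let $1\leq a<n$. In the minimal projective resolution of $\Lambda/\Lambda_{\geq a}$, the term of index $2l$ is finitely generated in the degrees $ln,\dots,ln+a-1$, and the term of index $2l+1$ is finitely generated in degree $ln+a$.
\end{lema}

\begin{proof}
Let $(\Lambda\otimes B_i)_{i\geq0}$ be the minimal projective resolution of the left module $S$. Then $B_i$ is finite dimensional and concentrated in degree $\delta(i)$. By minimality, the differential embeds $B_{2l+1}$ in $V\otimes B_{2l}$. The groups $\Tor_i^\Lambda(\Lambda/\Lambda_{\geq a},S)$ are the homology of a complex with terms $\bigoplus_{0\leq c<a}V^c\otimes B_i$. This proves the assertion for even $i$. For $c<a-1$, the differential $V^c\otimes B_{2l+1}\longrightarrow V^{c+1}\otimes B_{2l}$ is injective. So only $c=a-1$ contributes for odd $i$.
\end{proof}

For $s=kn+a$ with $0\leq a<n$, we put
$$\begin{array}{lll}
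T_s=S[s],&p(s)=2k,&\text{if }a=0,\\[2pt]
T_s=(\Lambda/\Lambda_{\geq a})[s],&p(s)=2k+1,&\text{if }a>0.
\end{array}$$
If $a>0$, then $T_s$ is supported in the degrees $-r$ with $kn<r\leq s$. So in both cases $T_s$ is supported in degrees $-r$ with $p(r)=p(s)$.

\begin{prop}\label{orth}
One has $\Ext^i_{Gr_\Lambda}(T_s,T_{s'})=0$ unless $i=p(s)-p(s')$.
\end{prop}

\begin{proof}
It suffices to see that the $i$-th term of the minimal projective resolution of $T_s$ is generated in degrees $-r$ with $p(r)=p(s)-i$. We use Lemma \ref{trunc}. If $s=kn$, then $r=(k-l)n$ for $i=2l$, and $r=(k-l)n-1$ for $i=2l+1$. If $s=kn+a$ with $0<a<n$, then $(k-l)n<r\leq(k-l)n+a$ for $i=2l$, and $r=(k-l)n$ for $i=2l+1$. In all four cases $p(r)=p(s)-i$.
\end{proof}

Let $T=T_0\oplus\dots\oplus T_{n-1}$, and define a graded algebra $\Gamma$ by
$$\Gamma_k=\bigoplus_{i\geq0}\Ext^i_{Gr_\Lambda}(T[kn],T),$$
with the Yoneda product. By the proposition, only the indices $i$ with $|i-2k|\leq1$ contribute. So $\Gamma_k$ is finite dimensional, and it is zero for $k<0$. The corner of $\Gamma$ which corresponds to the summand $T_0\oplus T_1$ is the triangular algebra $\left(\begin{smallmatrix}E_{ev}&E_{odd}\\0&E_{ev}\end{smallmatrix}\right)$.

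We denote by $D_{\leq b}$ (resp. $D_{\geq b}$) the full subcategory of a graded derived category formed by the complexes whose cohomology modules all vanish in internal degrees $>b$ (resp. $<b$). No cohomological bound is imposed. We write $D_{fd}$ for the complexes with finite dimensional total cohomology, and $\per$ for the perfect complexes.

\begin{teor}\label{derived}
For every $n$-Koszul algebra $\Lambda$ there are triangle equivalences:
\begin{enumerate}
\item $\KK_\Lambda\cong D(Gr_\Gamma)$;
\item $\bigcup_bD_{\leq b}(Gr_\Lambda)\cong\bigcup_bD_{\geq b}(Gr_\Gamma)$;
\item $D_{fd}(Gr_\Lambda)\cong\per(Gr_\Gamma)$ and $\per(Gr_\Lambda)\cong D_{fd}(Gr_\Gamma)$.
\end{enumerate}
In particular, if $\Lambda$ is right noetherian of finite global dimension, then $\Gamma$ is finite dimensional, and the bounded derived categories of finitely generated graded modules over $\Lambda$ and $\Gamma$ are equivalent.
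\end{teor}

\begin{proof}
1) Let $\cP$ be formed by the compact objects $P_s=\Sigma^{-p(s)}\mathbf{i}T_s$ of $\KK_\Lambda$. By Proposition \ref{orth}, $\Hom(P_s,\Sigma^jP_{s'})=0$ for $j\neq0$. The top of $T_s$ is $S[s]$, and its other composition factors are summands of modules $S[r]$ with $r<s$ and $p(r)=p(s)$. By induction, for each value of $p(s)$, the modules $T_s$ and the modules $S[s]$ generate the same thick subcategory. Hence $\Loc(\cP)=\KK_\Lambda$.

Put $P^{(k)}=P_{kn}\oplus\dots\oplus P_{kn+n-1}$. Then
$$\Hom(P^{(k)},P^{(l)})=\Gamma_{k-l}=\Hom_{Gr_\Gamma}(\Gamma[-k],\Gamma[-l]),$$
compatibly with composition. So $Mod_\cP\cong Gr_\Gamma$, and (\ref{keller}) gives an equivalence $\Phi:\KK_\Lambda\longrightarrow D(Gr_\Gamma)$ with $\Phi(P^{(k)})\cong\Gamma[-k]$.

2) Fix $k$ and put $b=-kn$. The functor $\Phi$ identifies $\Loc(P_s:s\geq kn)$ with $\Loc(\Gamma[-l]:l\geq k)=D_{\geq k}(Gr_\Gamma)$. We claim that the $T_s$ with $s\geq kn$ are compact generators of $D_{\leq b}(Gr_\Lambda)$.

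An object $Y$ of this category can be replaced by $Y/Y_{>b}$. Only finitely many terms of the projective resolution of $T_s$ have nonzero maps to such a complex, and they are finitely generated. This proves compactness. If $Y\neq0$, let $c\leq b$ be the largest internal degree occurring in its cohomology. Replacing $Y$ by $Y/Y_{>c}$, we find $\Hom(S[-c],\Sigma^jY)=H^j(Y)_c$, which is nonzero for some $j$. As $S[-c]$ lies in the thick subcategory generated by our $T_s$, the claim follows.

The canonical functor $\Loc(P_s:s\geq kn)\longrightarrow D_{\leq b}(Gr_\Lambda)$ preserves coproducts. It takes the compact generators $\Sigma^jP_s$ fully faithfully to a set of compact generators. So it is an equivalence, by the usual d\'evissage. Now take the union over $k$.

3) The first equivalence is the restriction of 2) to the thick subcategory generated by the $T_s$.

For the second, note that $\End(P_s)=S$. Moreover $\Hom(P_s,P_{s'})\neq0$ implies either $p(s)>p(s')$, or $p(s)=p(s')$ and $s\leq s'$. This is an order relation, so the simple graded $\Gamma$-modules $L_{s,e}$ are indexed by an integer $s$ and a vertex $e$ of $Q$. Now $\Hom(T_r,\II_s(Se))$ is the dual of $(T_r)_{-s}e$. By (\ref{keller}), $\Sigma^{-p(s)}\Phi(\II_s(Se))$ is therefore a finite dimensional module. It has $L_{s,e}$ once as a composition factor, and its other factors are of the form $L_{r,e'}$ with $r>s$ and $p(r)=p(s)$.

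By descending induction in each fibre of $p$, the functor $\Phi$ takes the thick subcategory generated by the $\II_s(S)$ onto $D_{fd}(Gr_\Gamma)$. That subcategory is equivalent to $\per(Gr_\Lambda)$ through the Nakayama functor $\Lambda[s]\mapsto\II_s(S)$.

Finally, if $\Lambda$ has finite global dimension, then $\Gamma_k=0$ for large $k$. The last assertion thus follows from the second equivalence of 3).
\end{proof}

The same proof works for $n=2$. Then $T_s=S[s]$ and $Gr_\Gamma\cong Gr_E$, and one recovers the usual Koszul duality. For $n>2$ the Yoneda algebra still accounts for all but one of the $n$ residue classes of degrees, as we now show. Recall that $A$ is $E$ with its internal grading.

\begin{teor}\label{derivedE}
Let $\Lambda$ be $n$-Koszul, and let $\cS\neq\Z$ be a union of residue classes modulo $n$. The following triangulated categories are equivalent:
\begin{enumerate}
\item the subcategory $\Loc(A[-s]:s\in\cS)$ of $D(Gr_A)$;
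\item the subcategory $\Loc(\mathbf{i}S[s]:s\in\cS)$ of $\KK_\Lambda$;
\item the derived category of the graded $A$-modules supported in $\cS$.
\end{enumerate}
In particular, $D(\cN_E)$ embeds fully faithfully in $\KK_\Lambda$. Also, the thick subcategory of $D(Gr_A)$ generated by the $A[-s]$, $s\in\cS$, is equivalent to the thick subcategory of $D(Gr_\Lambda)$ generated by the $S[s]$, $s\in\cS$.
\end{teor}

\begin{proof}
After a shift we may assume that $-1\notin\cS$. Put $q(kn+a)=2k+a$ for $0\leq a\leq n-2$. If $s,s'\in\cS$ and $s-s'=\delta(i)$, then $q(s)-q(s')=i$. Since $\Ext^i_{Gr_\Lambda}(S[s],S[s'])$ vanishes unless $s-s'=\delta(i)$, the objects $\Sigma^{-q(s)}\mathbf{i}S[s]$, $s\in\cS$, satisfy the hypothesis of (\ref{keller}). The category $\cP$ which they form has morphism spaces $A_{s-s'}$, and is isomorphic to the one formed by the $A[-s]$. Hence the categories in 1) and 2) are both equivalent to $D(Mod_\cP)$, with the generators corresponding.

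A $\cP$-module, extended by zero, is a graded $A$-module supported in $\cS$. Indeed, suppose that $s,s''\in\cS$ and $s'\notin\cS$. Then neither $s'-s$ nor $s''-s'$ is divisible by $n$, so $A_{s'-s}A_{s''-s'}=0$. Thus $D(Mod_\cP)$ is the category in 3). The last two assertions follow by taking $\cS=\cU$ and by passing to compact objects, respectively.
\end{proof}

\begin{rem}
1) The complexes of Sections 2 and 3 correspond under $\Phi$ to graded $\Gamma$-modules. Indeed, $\Hom(T_s,\II_r(Y))=0$ unless $p(r)=p(s)$. Each summand $\II_r(Y)$ of $F(X)$ lies in cohomological degree $p(r)$, except for $\II_{t_k}(N_k)$. This one is seen only by $T_{t_k}$, and $\Hom(T_{t_k},\sigma)$ is onto. So the complex $\Hom(T_s,F(X))$ has cohomology only in degree $p(s)$.

2) The embeddings of $\cN$ in Theorems \ref{F} and \ref{derivedE} are necessarily different when $I_n\neq0$. In that case $\Ext^1_\cN(S,S[-n])\neq0$, while $F_0(S)$ and $\Sigma F_0(S[-n])$ are stalk complexes in different degrees. So no fully faithful triangle functor on $D(\cN)$ extends $F_0$.
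\end{rem}

\section{Limits of the duality}

All the algebras of this section are truncated path algebras $KQ/\langle Q_n\rangle$. They are $n$-Koszul, with $\Lambda^!=KQ^{op}$ (cf. \cite[Example 4.7]{MVS}). Extensions of $F_0$ are understood up to natural isomorphism. We assume neither that they are exact nor that they take values in complexes of almost injective modules.

\begin{prop}\label{sharpN}
Let $Q$ be the oriented cycle with $n$ vertices, and let $\cC$ be a full subcategory of $Gr_E$ containing $\cL_E$. If $F_0$ extends to a fully faithful functor from $\cC$ to $\KK(Gr_\Lambda)$ or to $C(Gr_\Lambda)$, then $\cC\subseteq\cN_E$.
\end{prop}

\begin{proof}
Index the vertices by $\Z/n\Z$, with arrows $\alpha_i=e_i\alpha_ie_{i+1}$. For a graded $\Lambda$-module $M$, give $M_je_i$ the weight $i-j\in\Z/n\Z$. The action of $\Lambda$ preserves weights. So the projection onto a fixed weight $c$ is an endomorphism of the identity functor of the target category. By full faithfulness, it induces an endomorphism $\eta$ of the identity functor of $\cC$.

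For a graded $E$-module $X$, give $X_je_i$ the weight $i+\delta(j)$, and let $\omega_X$ be the $K$-linear projection onto weight $c$. The morphisms of $\cC$ commute with both $\eta$ and $\omega$. If $X\in\cL_E$, then $\omega_X$ is $E$-linear and $F_0(\omega_X)$ is the projection onto weight $c$. Thus $\eta_X=\omega_X$ for $X\in\cL_E$.

Now let $X\in\cC$. Each element of $X_{2k}$ is in the image of a morphism from $E[-2k]\in\cL_E$. So $\eta_X=\omega_X$ in even degrees. The elements of $X_{2k+1}$ are separated by the morphisms to the injective module $U$ with $U_{2k+1-j}=\Hom_K(E_j,K)$. Deleting the first letter is a bijection from the paths of length $ln+1$ in $Q^{op}$ to those of length $ln$. Hence all the multiplication maps $U_{2l}\otimes E_1\longrightarrow U_{2l+1}$ are bijective, and $U\in\cL_E$. So $\eta_X=\omega_X$ in odd degrees as well.

It follows that $\omega_X$ is $E$-linear for every $c$. But $\alpha_{i-1}^o$ takes $X_{2k+1}e_i$, of weight $i+1$, into $X_{2k+2}e_{i-1}$, of weight $i-1$. These weights differ, since $n>2$. Therefore $X_{odd}E_1=0$.
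\end{proof}

The next result shows that the passage to the homotopy category in Corollary \ref{yoneda}(2) cannot be avoided.

\begin{prop}\label{sharpM}
Let $\Lambda=K[x]/(x^n)$, and let $\cC$ be a full subcategory of $Gr_E$ containing $\cM_E$. Suppose that $F_0$ extends to a fully faithful functor $H:\cC\longrightarrow C(Gr_\Lambda)$. Then every finite dimensional module of $\cC$ lies in $\cM_E$. If $\cC$ is closed under quotients, then $\cC=\cM_E$.
\end{prop}

\begin{proof}
We use the notation of Example \ref{example}. The modules $L=E[z^{-1}]$ and $L(b)=L/L_{>b}$ belong to $\cL_E$. The complex $J=H(L)$ has terms $J^j=\II_{\delta(j)}$, and $H(L(b))$ is its quotient $J^{\leq b}$. The kernel of $d^1:J^1\longrightarrow J^2$ is the unique maximal submodule of $J^1$. Note also that $H$ preserves zero morphisms, since $H(0)=0$.

Suppose that $X\in\cC$ is not in $\cM_E$. Then $X/X_{ev}E$ is nonzero in some odd degree. To simplify the indices, we take this degree to be $1$. Since $yL(2)$ is the injective graded $K[z]$-module with socle in degree $1$, there is a nonzero morphism $\varphi:X\longrightarrow L(2)$ with image in $yL(2)$. If $\cC$ is closed under quotients, we replace $X$ by that image. So for both assertions we may assume that $z$ acts locally nilpotently on $X$. Then $\Hom(X,L)=0$, and we shall derive a contradiction.

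Let $f=H(\varphi)$. Its part $f^{\leq1}$ is nonzero, because the composite $X\longrightarrow L(1)$ is nonzero. If $f^1$ were not onto, we would have $d^1f^1=0$. Then $f^{\leq1}$, extended by zero, would be a nonzero chain map $H(X)\longrightarrow H(L)$, which is impossible. So $f^1$ is onto.

Let $\psi:L(2)\longrightarrow L(2)/yL(2)$ be the projection, which lies in $\cM_E$, and put $g=H(\psi)$. From $\psi\varphi=0$ we get $g^1=0$. Hence $g^{\leq0}$ is a chain map $H(L(0))\longrightarrow H(L(2)/yL(2))$. Since $\Hom(L(0),L(2)/yL(2))=0$, we conclude that $g^j=0$ for all $j\neq2$.

Finally, the projection $\chi:L(2)\longrightarrow L(0)/yL(0)$ factors both through $\psi$ and through $L(0)$. The first factorization shows that $H(\chi)^j=0$ for $j\neq2$, and the second that $H(\chi)^2=0$. As $\chi\neq0$, this contradicts faithfulness.
\end{proof}

We end by showing that $\Gamma$ cannot be replaced by the Yoneda algebra in Theorem \ref{derived}, and that $\cS=\Z$ cannot be allowed in Theorem \ref{derivedE}. Here no compatibility with $F_0$ is required. We write $gr$ for the finite dimensional graded modules.

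\begin{prop}\label{sharpD}
Let $Q$ be the quiver $0\to1\to\dots\to n$. There is no fully faithful triangle functor from $D^b(gr_E)$, or from $D^b(gr_A)$, to $D(Gr_\Lambda)\cong\KK_\Lambda$.
\end{prop}

\begin{proof}
The algebra $\Lambda$ is finite dimensional of global dimension $2$, so $D(Gr_\Lambda)\cong\KK_\Lambda$. The category $Gr_\Lambda$ is a product of copies of $Mod_\Lambda$. Write $[i,j]$ for the uniserial $\Lambda$-module with top $i$ and socle $j$. Consider the $n+1$ modules
$$[0,n-1],\quad[1,n],\quad[1,n-1],\quad\dots,\quad[1,1].$$
The first two are projective. For $j<n$, the module $[1,j]$ has projective dimension $1$, and $\Ext^1([1,j],M)$ is the cokernel of $Me_1\longrightarrow Me_{j+1}$. This cokernel is zero for each $M$ in the list. So the direct sum of the list is a tilting module. Its endomorphism algebra is a path algebra of type $D_{n+1}$, with branch vertex $[1,n-1]$.

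Hence $D(Gr_\Lambda)$ is a product of copies of the derived category of a Dynkin quiver. Each factor has finitely many indecomposable objects up to suspension, and contains no cycle of nonzero nonisomorphisms between indecomposables (see \cite{H}).

The Yoneda algebra has radical square zero. Its quiver has arrows $i\to i-1$, of degree $1$ in both gradings, and one arrow $n\to0$, of degree $2$ in $E$ and $n$ in $A$. Let $S_i$ be the simple module at $i$.

In $gr_E$, the copies of $S_0$ in degrees $j+2$ and $j+n$ are both linked to the copy of $S_n$ in degree $j$ by chains of nonsplit extensions of simple modules. A fully faithful triangle functor would thus send the copies of $S_0$ in all degrees divisible by $n-2$ into a single factor. These infinitely many objects are pairwise nonisomorphic up to suspension, which is a contradiction.

In $gr_A$, place the vertex $i$ in degree $-i$. Let $N$ be the four-dimensional string module $(n-1\leftarrow n\to0\leftarrow1)$. Let $U_i$ be the module of length two with top $S_i$ and socle $S_{i-1}$. Then
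$$S_{n-1}\to N\to S_1\to U_2\to S_2\to\dots\to U_{n-1}\to S_{n-1}$$
is a cycle of nonzero nonisomorphisms between indecomposables. This is again a contradiction.
\end{proof}

\end{document}
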